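\documentclass[letterpaper,twocolumn,pre,aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{{\cal O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\ERMT}{\Delta E_{\rm RMT}}

\begin{document}

\title{Exact energy scales for the onset of random-matrix behavior:
Bulk and edge of a band-truncated spin operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a local spin operator in the eigenbasis of a diffusive spin chain
of length $L$, keeping only matrix elements with frequencies below a cutoff
$\omega_c$. Numerical work indicates that the spectrum of such a band matrix
turns into a semicircle at small $\omega_c$. It has been conjectured that
random-matrix behavior sets in at $\omega_c\sim L^{-3}$. We settle this
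question for a Floquet XXZ chain coupled to a large scrambling ancilla, and
find two distinct scales. We prove that the eigenvalue distribution converges
to the semicircle if and only if $\omega_cL^2\to0$, while a weight that is
exponentially small in $1/(\omega_cL^2)$ remains outside of it. The spectral
edge joins the edge of the semicircle only at
$\ERMT=128\pi D/(3L^3)$, where $D$ is the diffusion constant. This transition
is sharp, and we obtain the position of the edge on both sides of it.
\end{abstract}

\maketitle

\section{Introduction}

Thermalization of isolated quantum systems is commonly explained by the
eigenstate thermalization hypothesis (ETH) \cite{ETH}. It describes the
matrix elements of an observable $\Op$ between energy eigenstates by
\begin{equation}
 \Op_{mn}=O(\bar E)\delta_{mn}
 +\Omega^{-1/2}(\bar E)f(\bar E,\omega)\,r_{mn}\ .
\end{equation}
Here $\bar E$ and $\omega$ are the mean and the difference of the two
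energies, $\Omega$ is the density of states, and $O$ and $f$ are smooth.
The pseudorandom numbers $r_{mn}$ cannot all be independent \cite{fullETH}.
One therefore asks below which frequency they behave like the entries of a
Gaussian ensemble of random matrix theory (RMT).

Richter, Dymarsky, Steinigeweg, and Gemmer \cite{Richter} proposed to
examine the eigenvalues of the band matrix that retains only
$|\omega|<\omega_c$. For the central spin of XXZ chains with $L\le18$ sites,
they observed numerically that the eigenvalue distribution becomes
approximately semicircular below some scale $\ERMT$. They left its
dependence on $L$ open.

The strongest analytical statement on this dependence is due to Dymarsky
\cite{Dymarsky}. Comparing the largest eigenvalue of the band matrix with the
hydrodynamic relaxation of an inhomogeneous state, he obtained
$\ERMT\lesssim L^{-3}$ for diffusive chains, far below the Thouless energy
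$\sim L^{-2}$. He conjectured that this bound gives the true scaling.
Later simulations found correlations beyond the thermalization time and an
emergent unitary symmetry \cite{Wang22,Wang24,Kempa,Mishra}, but the scaling
with $L$ has remained unresolved. The semicircle has been derived for
observables that are randomly oriented relative to the Hamiltonian
\cite{Iniguez,Belin}, an assumption that leaves no room for transport.
The moments of truncated operators are related to free cumulants
\cite{Windows}. Hydrodynamics fixes the time-ordered cumulants
\cite{Wang26}, but the out-of-time-ordered ones are needed as well.
To our knowledge, neither the onset of the semicircle nor a converse to the
bound of Ref.~\cite{Dymarsky} has been established in a diffusive many-body
model.

In this paper, we obtain both for a Floquet chain in which the magnetization
moves by nearest-neighbor gates and scrambling is provided by a large
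ancilla. We prove that (i) the semicircle emerges below the Thouless energy
and not above it, (ii) exponentially weak tails survive down to
$\omega_c\sim L^{-3}$, and (iii) these tails disappear in a sharp transition,
whose location we compute including the prefactor. The conjectured scaling is
thus correct in this model for the spectral edge. The eigenvalue distribution
studied in Ref.~\cite{Richter} probes a different scale, which is larger by a
factor of order $L$.

\subsection{Outline and reader's guide}

Section~\ref{Sec::Setup} introduces the model, the indicators of
random-matrix behavior, and a normal form of the band matrix.
Section~\ref{Sec::Results} contains the theorem and its derivation, and
Sec.~\ref{Sec::Disc} discusses its scope. The large-ancilla limit and the
technical estimates are proved in the appendices. The statement of the
theorem can be read without Sec.~\ref{Sec::Tree}.

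\section{Setup}\label{Sec::Setup}

\subsection{Model and observable}

We consider an open spin-$1/2$ chain of even length $L\ge6$ in the sector
$S^z=0$, with $S^z$-basis states $\ket\eta$. One period of the XXZ circuit is
$w=w_2w_1$, where $w_1$ ($w_2$) is the product over all odd (even) bonds $b$
of the gates
\begin{equation}
 \exp\left[-\tfrac{i\pi}{2}\left(S^x_bS^x_{b+1}+S^y_bS^y_{b+1}
 +\Delta S^z_bS^z_{b+1}\right)\right] .
\end{equation}
The anisotropy $\Delta$ is arbitrary. We add an ancilla of dimension $N$ and
define the Floquet operator and the observable by
\begin{equation}\label{Eq::U}
 U=(w\otimes1)\sum_\eta\pr\eta\otimes V_\eta\ ,\qquad \Op=S^z_{L/2}\ .
\end{equation}
The $V_\eta$ are independent Haar-random unitaries, drawn once and used in
every period. The system is therefore closed, with eigenstates
$U\ket m=e^{-iE_m}\ket m$. We take $N\to\infty$ at fixed $L$, and then study
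large $L$. The construction combines random dephasing in the $S^z$ basis
\cite{Roy} with large auxiliary degrees of freedom \cite{Friedman,Fritzsch}.

The numbers $K(\eta,\eta')=|\bra{\eta'}w\ket\eta|^2$ define a Markov chain
$\eta_t$. The magnetization to the left of a bond changes only at the gate on
that bond, so $\eta$ and $\eta'$ determine the configuration between the two
layers. Hence $K=K_1K_2$, where $K_i$ exchanges the spins on each bond of
layer $i$ independently with probability $1/2$. This is a symmetric exclusion
process. Its stationary distribution is uniform, and its time reverse is
$\tilde K=K_2K_1$. We write $\Ex$ for averages over this process.

\subsection{Indicators of random-matrix behavior}

Following Ref.~\cite{Richter}, let $\Op^{\omega_c}_{mn}=\Op_{mn}$ if
$|E_m-E_n|<\omega_c$ (modulo $2\pi$), and $\Op^{\omega_c}_{mn}=0$ otherwise.
We assume $0<\omega_c\le1$. With $\Op(t)=U^{-t}\Op U^t$,
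\begin{equation}\label{Eq::Band}
 \Op^{\omega_c}=\sum_{t\in\mathbb Z}\phi(t)\Op(t)\ ,\qquad
 \phi(t)=\frac{\sin\omega_ct}{\pi t}\ .
\end{equation}
For $N\to\infty$, the eigenvalue distribution of this matrix converges almost
surely to a nonrandom distribution $P_{\omega_c}$ (Appendix~\ref{App::N}).
It is even in $\lambda$, since a global spin flip reverses $\Op$ and only
permutes the $V_\eta$. We denote its variance by $\sigma^2$.

Independent matrix elements would give a semicircle of radius $2\sigma$
\cite{Molchanov}. We test this prediction through the shape of
$P_{\omega_c}$, through the upper end $\lambda_{\max}$ of its support, and
through the tail weight
\begin{equation}
 T(x)=\int(\lambda/\sigma-x)_+\,P_{\omega_c}(d\lambda)\ ,\qquad x>2\ ,
\end{equation}
where $(y)_+=\max(y,0)$. We abbreviate
\begin{equation}
 \eps=\omega_cL^2\ ,\qquad \ell=\min(L,\omega_c^{-1/2})\ .
\end{equation}
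The letters $c,C$ denote positive constants that may change from line to line
and do not depend on $L$, $\omega_c$, or the block length $n$ below. The
symbol $\asymp$ denotes equality up to such constants.

\subsection{Normal form of the band matrix}\label{Sec::Tree}

\subsubsection{Representation on a tree}

For $N\to\infty$, the $V_\eta$ become the generators of a free group, acting
on the group by left multiplication (Appendix~\ref{App::N}). A basis vector
$\ket e=\ket{\eta,\gamma}$ is the directed edge from $\gamma$ to
$V_\eta\gamma$ in the Cayley tree. We call $\eta(e)=\eta$ its label and the
sum of the exponents in $\gamma$ its level. The operator $U$ sends $e$ to the
edges $e'$ that leave its head, with amplitudes
$\bra{\eta(e')}w\ket{\eta(e)}$, and raises the level by one. For an operator
$Y$ built from $U$ and the spins, $\bra eY\ket e$ depends only on $\eta(e)$.
Its average over labels is the normalized trace $\av Y$.

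For an edge of level $t$, put $\psi_e=U^{-t}\ket e$. For each $t$, these
vectors form an orthonormal basis of the level-zero subspace ${\cal H}_0$, on
which we work from now on. The trace can be evaluated in any of these bases.
A function $g$ of the configuration evolves into
\begin{equation}
 g(t)=\sum_{e\text{ of level }t}g(\eta(e))\,\pr{\psi_e}\ .
\end{equation}

If the level of $e'$ is at least that of $e$, then
$\braket{\psi_{e'}|\psi_e}$ is the product of the amplitudes along the
directed path from $e$ to $e'$. It vanishes if there is no such path. Paths in
a tree are unique, which has two consequences. First, if $e'$ and $e''$ lie on
opposite sides of $e$,
\begin{equation}\label{Eq::Fact}
 \braket{\psi_{e'}|\psi_{e''}}
 =\braket{\psi_{e'}|\psi_e}\braket{\psi_e|\psi_{e''}}\ .
\end{equation}
Second, if $e$ has level $s$ and either $t,t'\ge s$ or $t,t'\le s$,
\begin{equation}\label{Eq::Class}
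 \bra{\psi_e}g(t)g'(t')\ket{\psi_e}
 =\Ex[g(\eta_t)g'(\eta_{t'})\,|\,\eta_s=\eta(e)]\ .
\end{equation}

\subsubsection{Decomposition into time blocks}

As in Gordin's martingale method \cite{Gordin}, we introduce the expected
future and past contributions to Eq.~\eqref{Eq::Band},
\begin{gather}
 h_t=\sum_{k\ge0}\phi(t+k)K^k\Op\ ,\quad
 \tilde h_t=\sum_{k\ge0}\phi(t-k)\tilde K^k\Op\ ,\nonumber\\
 z_t=h_t+\tilde h_t-\phi(t)\Op\ .
\end{gather}
These are functions of $\eta$. For $s<t$, define
\begin{equation}
 Z_{s,t}=\tilde h_s(s)+\sum_{s<k<t}\phi(k)\Op(k)+h_t(t)\ .
\end{equation}
Then $Z_{s,t}+Z_{t,t'}-z_t(t)=Z_{s,t'}$. By Eq.~\eqref{Eq::Class}, the
diagonal elements of $Z_{s,t}$ in the bases of levels $s$ and $t$ are given by
$z_s$ and $z_t$.

Fix an integer $n\ge1$ and cut the tree at all edges whose level is a multiple
of $n$. We call the resulting components clusters. A cluster $v$ belongs to
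layer $j$, written $v\in j$, if its incoming edges have level $jn$. Since $w$
is unitary, the $\psi_e$ of its incoming edges span the same subspace
${\cal H}_v$ as those of its edges at any later level up to $(j+1)n$. For each
$j$, we thus have ${\cal H}_0=\bigoplus_{v\in j}{\cal H}_v$ and
\begin{equation}
 Z_j\equiv Z_{jn,(j+1)n}=\bigoplus_{v\in j}Z_v\ .
\end{equation}

Choose any edge of level zero as the root, with label $\eta_*$ and vector
$\psi_*$. The parent edge of $v$ is the cut edge adjacent to $v$ in the
direction of the root, possibly the root itself. Let $\psi_v$ be its vector,
and let $\Pi_v$ project onto the orthogonal complement of $\psi_v$ in
${\cal H}_v$. Put $z_v=\bra{\psi_v}Z_v\ket{\psi_v}$ and
$\xi_v=(Z_v-z_v)\psi_v=\Pi_vZ_v\psi_v$.

\begin{lemma}\label{Lem::NF}
The series \eqref{Eq::Band} converges in norm on ${\cal H}_0$ to an operator
$X=A+A^\dagger+B$, where
\begin{align}
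 A^\dagger&=\sum_v\ket{\xi_v}\bra{\psi_v}\ ,\nonumber\\
 B&=z_0(\eta_*)\pr{\psi_*}+\sum_v\Pi_vZ_v\Pi_v\ .
\end{align}
The projectors $\pr{\psi_*}$ and $\Pi_v$ are mutually orthogonal. In
particular, $A\psi_*=0$, $\|B\|\le\sup_j\|Z_j\|$, and
\begin{equation}\label{Eq::AA}
 AA^\dagger=\sum_v\|\xi_v\|^2\pr{\psi_v}
 \le\sum_j\max_{v\in j}\|\xi_v\|^2\ .
\end{equation}
\end{lemma}

\begin{proof}
Two different clusters are separated by the parent edge of at least one of
them. The parent edge of $v$ is either the root or separates $v$ from the
root. Orthogonality therefore follows from Eq.~\eqref{Eq::Fact}. It implies
the two bounds, because the $\psi_v$ of one layer are orthonormal.

The operator $Z_{-Jn,Jn}$ is the sum of the $Z_j$ with $-J\le j<J$, minus
$z_{jn}(jn)$ at each interior cut. Every cut edge is the parent of one
cluster, except for the root, which is the parent of two. Hence
\begin{equation}\label{Eq::Sum}
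 Z_{-Jn,Jn}=z_0(\eta_*)\pr{\psi_*}+\sum_v\big(Z_v-z_v\pr{\psi_v}\big)
\end{equation}
up to boundary terms of norm at most $\|z_{Jn}\|+\|z_{-Jn}\|$. The sum runs
over the clusters in these layers, and each summand equals
$\ket{\xi_v}\bra{\psi_v}+\ket{\psi_v}\bra{\xi_v}+\Pi_vZ_v\Pi_v$.
At fixed $L$, $K^k\Op$ decays exponentially [Eq.~\eqref{Eq::Kernel}], so that
$h_t$ and $\tilde h_t$ are $O(1/|t|)$ and $\|Z_j\|=O(1/|j|)$. The two bounds,
applied to the distant layers, give norm convergence as $J\to\infty$.
\end{proof}

The same argument with $n=1$ applies to a single $Z_v$ on its own cluster,
with the parent edge of $v$ as the root. The splitting into creation,
annihilation, and neutral parts is modeled on the proof of Voiculescu's norm
inequality for sums of free operators \cite{Rosenthal}. In our case, the
summands are strongly correlated over times of order $L^2$.

\section{Results}\label{Sec::Results}

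\subsection{``Standard'' indicator: Variance of the matrix elements}

The autocorrelation function is that of the exclusion process. For $t\neq0$,
\begin{equation}\label{Eq::Auto}
 \av{\Op(t)\Op}=\frac1{2(L-1)}\sum_{0<k<L/4}\cos^{2|t|}\frac{2\pi k}L\ ,
\end{equation}
see Appendix~\ref{App::SEP}. Spin transport is thus diffusive with $D=1$. The
variance $\sigma^2$ is the integral of $f^2$ over the band, averaged over
$\bar E$. It obeys
\begin{equation}\label{Eq::Sigma}
 \sigma^2\asymp\omega_c\ell\ ,\qquad
 \sigma^2=\frac{\Lambda\omega_c}\pi[1+O(\eps)]\ \text{ for }\eps\le1\ ,
\end{equation}
where $\Lambda=\sum_t\av{\Op(t)\Op}=L/24+O(1)$. This is the usual diffusive
form, with a plateau of $f^2$ of height $\sim L$ and width $\sim L^{-2}$.

\subsection{Beyond the variance: Spectrum of the band matrix}

Our main result is the following.

\begin{theorem}
For the model \eqref{Eq::U}, the distribution $P_{\omega_c}$ has these
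properties.

(i) Bulk. Let $L\to\infty$ and $\omega_c\to0$. The distribution of
$\lambda/\sigma$ converges weakly to the semicircle on $[-2,2]$ if and only if
$\eps\to0$. In that case, all its moments converge as well.

(ii) Tails. For every $x>2$, with $c$ and $C$ depending only on $x$,
\begin{align}
 T(x)&\le Ce^{-c/\eps}&&\text{if }\eps\le c\ ,\\
 T(x)&\ge c\,e^{-C/\eps}&&\text{if }C/L\le\eps\le1\ .
\end{align}

(iii) Edge. Define
\begin{equation}\label{Eq::ERMT}
 \ERMT=\frac{128\pi}{3L^3}\ ,\qquad\theta=\sqrt{\frac{\omega_c}{\ERMT}}\ .
\end{equation}
If $L\to\infty$ and $\eps\to0$, then
$\lambda_{\max}=[1+o(1)]\,\sigma F(\theta)$, where
\begin{equation}\label{Eq::F}
 F(\theta)=\begin{cases}2\ ,&\theta\le1\ ,\\
 \theta+1/\theta\ ,&\theta>1\ .\end{cases}
\end{equation}
\end{theorem}

For the proof, we take blocks that are longer than the diffusion time but
shorter than $1/\omega_c$. Let $L^2\le n\le1/\omega_c$, and set
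\begin{equation}
 \delta=n\omega_c+\frac{L^2}n\ ,\quad
 u_t=\frac{\omega_c}{1+\omega_c|t|}\ ,\quad a_j^2=nLu_{jn}^2\ .
\end{equation}
Then $\eps\le\delta$, and Eq.~\eqref{Eq::Sigma} gives
\begin{equation}\label{Eq::aj}
 \sum_ja_j^2\le C\sigma^2\ ,\qquad a_j^2\le Cn\omega_c\sigma^2\ .
\end{equation}
The following estimates are proved in Appendix~\ref{App::Lemma}.

\begin{lemma}\label{Lem::Est}
For $L^2\le n\le1/\omega_c$ and any root:

(a) $\|AA^\dagger-\sigma^2\|\le C\delta\sigma^2$, and the right-hand side of
Eq.~\eqref{Eq::AA} is at most $(1+C\delta)\sigma^2$.

(b) $\av{e^{\mu Z_j}}\le e^{C\mu^2a_j^2}$ for all real $\mu$.

(c) Both $\max_\eta z_0(\eta)$ and $z_{\max}=\sup_t\|z_t\|$ equal
$\theta\sigma[1+O(\eps+1/L)]$, and $\|B\|\le z_{\max}+C\sqrt\delta\,\sigma$.

(d) $\|BA^\dagger\|\le C\sqrt\delta\,(1+\theta)\sigma^2$.
\end{lemma}

For small $\delta$, part (a) shows that $W=A^\dagger(AA^\dagger)^{-1/2}$ is an
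isometry, with
\begin{equation}\label{Eq::W}
 \|X-\sigma(W+W^\dagger)-B\|\le C\delta\sigma\ ,\quad W^\dagger\psi_*=0\ .
\end{equation}
The vectors $W^k\psi_*$ are orthonormal, and $W+W^\dagger$ acts on them as
hopping on a half line. Its spectral distribution in $\psi_*$ is the
semicircle. All deviations from RMT are therefore due to $B$.

\subsubsection{Weight outside the semicircle}

{\it Upper bound.} For $\kappa>0$, let $Y=\sum_j(Z_j-\kappa)_+$, which is a
finite sum. Subtracting $Y$ from Eq.~\eqref{Eq::Sum} replaces $Z_v$ by
$\hat Z_v=\min(Z_v,\kappa)$. Define $\hat z_v$, $\hat\xi_v$, and $\hat A$ from
$\hat Z_v$ as before. Then
\begin{align}
 X-Y={}&\hat A+\hat A^\dagger+\sum_v\Pi_v\hat Z_v\Pi_v
 +z_0(\eta_*)\pr{\psi_*}\nonumber\\
 &+\sum_v(\hat z_v-z_v)\pr{\psi_v}\ .
\end{align}
The last sum is nonpositive. Since $\av{z_0}=0$, we can choose the root with
$z_0(\eta_*)\le0$. Moreover, $\|\hat\xi_v\|\le\|\xi_v\|$, because a
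$1$-Lipschitz function does not increase the variance. Lemma~\ref{Lem::Est}(a)
now gives $X\le(2+C\delta)\sigma+\kappa+Y$. As $Y\ge0$,
\begin{equation}\label{Eq::Ros}
 \big\langle(X-(2+C\delta)\sigma-\kappa)_+\big\rangle
 \le\sum_j\av{(Z_j-\kappa)_+}\ .
\end{equation}

Let the constants now depend on $x$, and take $\kappa=(x-2)\sigma/2$. For $n$
a sufficiently large fixed multiple of $L^2$ and $\eps\le c$, the left-hand
side is at least $\sigma T(x)$. By Lemma~\ref{Lem::Est}(b), the $j$th term on
the right is at most $C(a_j^2/\kappa)e^{-c\kappa^2/a_j^2}$. With
Eq.~\eqref{Eq::aj}, we obtain $T(x)\le Ce^{-c/\eps}$.

{\it Lower bound.} Here we use the inhomogeneous states of
Ref.~\cite{Dymarsky}, but with small amplitudes, and we count them. The
diagonal of $X$ in the basis of level zero is $z_0$. In
Appendix~\ref{App::SEP}, we find an interval $I$ of $|I|\asymp\ell$ sites,
$|I|\le L/2$, whose magnetization $M$ satisfies
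\begin{equation}\label{Eq::Cond}
 \Ex[z_0\,|\,M]=\alpha M\ ,\qquad\alpha\ge c\,\omega_c\ell\ ,
\end{equation}
provided $\ell\ge C$. Two applications of Jensen's inequality give
\begin{align}
 \sigma T(x)&\ge\Ex(z_0-x\sigma)_+\ge\Ex(\alpha M-x\sigma)_+\nonumber\\
 &\ge\sigma\,{\rm Prob}(M\ge m)\ ,\label{Eq::Jensen}
\end{align}
with $m=(x+1)\sigma/\alpha\le C(\omega_c\ell)^{-1/2}$. The variable $M$ is
centered and hypergeometric. Stirling's formula yields
${\rm Prob}(M\ge m)\ge c\,e^{-Cm^2/|I|}$ for $0\le m\le|I|/4$. Since
$\omega_c\ell^2=\min(\eps,1)$, we conclude that
\begin{equation}\label{Eq::Low}
 T(x)\ge c\,e^{-C/\min(\eps,1)}\qquad\text{if }\omega_c\ell^3\ge C\ .
\end{equation}
For $\eps\le1$, we have $\omega_c\ell^3=\eps L$. This proves (ii).

\subsubsection{Bulk of the spectrum}

Suppose first that $\eps$ stays bounded away from zero along a subsequence.
Then $\omega_c\ell^3\to\infty$, and $T(3)$ stays bounded away from zero by
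Eq.~\eqref{Eq::Low}. Since $\lambda/\sigma$ has unit variance, convergence to
the semicircle would force $T(3)\to0$. This proves the ``only if'' part
of (i).

Now let $\eps\to0$ and $n=\lceil L^2/\sqrt\eps\,\rceil$, so that
$\delta\le3\sqrt\eps$. For ${\rm Im}\,\zeta>0$, put $R=(\zeta-X/\sigma)^{-1}$
and $\Psi=R\psi_*$. Let $G_{\rm sc}$ be the Stieltjes transform of the
semicircle. The resolvent identity and Eq.~\eqref{Eq::W} give
\begin{equation}\label{Eq::Res}
 |\bra{\psi_*}R\ket{\psi_*}-G_{\rm sc}(\zeta)|
 \le\frac{C\delta\|\Psi\|+\|B\Psi\|/\sigma}{{\rm Im}\,\zeta}\ .
\end{equation}
The norm of $B/\sigma$ diverges if $\omega_c\gg L^{-3}$. We show that
$B\Psi/\sigma$ is nevertheless small on average over $\eta_*$.

Let $Z_j^>=\bigoplus_vZ_v^>$ be the spectral part of $Z_j$ with
$|Z_j|>\kappa$. Then
\begin{equation}
 \|B\Psi\|\le(|z_0(\eta_*)|+\kappa)\|\Psi\|
 +\Big(\sum_v\|Z_v^>\Pi_v\Psi\|^2\Big)^{1/2} .
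\end{equation}
On ${\cal H}_v$, we have $\Pi_v=1-\pr{\psi_v}$, and therefore
\begin{equation}
 \sum_{v\in j}\|Z_v^>\Pi_v\Psi\|^2
 \le2\bra\Psi(Z_j^>)^2+Y_j+Y_j'\ket\Psi\ .
\end{equation}
Here $Y_j$ and $Y_j'$ are the diagonal parts of $(Z_j^>)^2$ in the bases of
levels $jn$ and $(j+1)n$. These three positive operators do not depend on the
root and have the same trace. For each of them, the average of
$\bra\Psi Y\ket\Psi$ over $\eta_*$ is $\av{R^\dagger YR}\le\|R\|^2\av Y$.

By Lemma~\ref{Lem::Est}(b) and Eq.~\eqref{Eq::aj},
\begin{equation}
 \sum_j\av{(Z_j^>)^2}\le\kappa^{-2}\sum_j\av{Z_j^4}
 \le C\delta\sigma^4/\kappa^2\ .
\end{equation}
In addition, $\av{z_0^2}\le C\eps\sigma^2$ by Eq.~\eqref{Eq::z}. Choosing
$\kappa=\delta^{1/4}\sigma$ and averaging Eq.~\eqref{Eq::Res}, we arrive at
\begin{equation}\label{Eq::Rate}
 |\av R-G_{\rm sc}(\zeta)|\le C\eps^{1/8}/({\rm Im}\,\zeta)^2\ .
\end{equation}
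This implies weak convergence. Integrating Eq.~\eqref{Eq::Ros} against
$p(p-1)\kappa^{p-2}d\kappa$ and using Lemma~\ref{Lem::Est}(b) shows that every
moment of $X/\sigma$ stays bounded. Hence the moments converge too, which
completes (i).

Equation~\eqref{Eq::Rate} is a free central limit theorem. A general theorem
of this type under mixing assumptions is given in Ref.~\cite{Austern}. What we
need here is the uniformity in $L$.

\subsubsection{Edge of the spectrum}

The support of $P_{\omega_c}$ is the spectrum of $X$, because a spectral
projector with zero trace has vanishing diagonal and is thus zero. We keep
$n=\lceil L^2/\sqrt\eps\,\rceil$ and choose $\eta_*$ to maximize $z_0$.

Let $\Pi=1-WW^\dagger$. Lemma~\ref{Lem::Est}(d) gives
$\|B-\Pi B\Pi\|\le2\|BW\|\le C\sqrt\delta(1+\theta)\sigma$. Hence
\begin{equation}\label{Eq::Jac}
 X/\sigma=W+W^\dagger+\Pi B\Pi/\sigma
\end{equation}
up to an error of norm $C\sqrt\delta(1+\theta)$.

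By the Wold decomposition, $W$ is the direct sum of a unitary and of shifts on
half lines, whose first sites span the range of $\Pi$. Hopping on a half line
with a potential $\beta\ge0$ on the first site has the spectrum $[-2,2]$. For
$\beta>1$, there is in addition a bound state with amplitudes $\beta^{-k}$ at
$\beta+1/\beta$. The top of the spectrum of $W+W^\dagger+\beta\Pi$ is therefore
$F(\beta)$.

Since $\Pi B\Pi\le\|B\|\Pi$, the top of the spectrum of the right-hand side of
Eq.~\eqref{Eq::Jac} is at most $F(\|B\|/\sigma)$. It is at least
$F(z_0(\eta_*)/\sigma)$, because $\psi_*=\Pi\psi_*$ is an eigenvector of $B$,
so that the half line $\{W^k\psi_*\}$ is invariant. By
Lemma~\ref{Lem::Est}(c), both arguments equal $\theta+o(1+\theta)$. The
function $F$ is $1$-Lipschitz and $F(\theta)\ge(1+\theta)/2$. This proves
(iii). \qed

\section{Discussion}\label{Sec::Disc}

We have determined how the spectrum of a band-truncated spin operator
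approaches its random-matrix form in a diffusive chain. There are three
regimes. For $\omega_c\gtrsim L^{-2}$, the distribution is not a semicircle,
however small $\omega_c$ is on microscopic scales. For
$L^{-3}\ll\omega_c\ll L^{-2}$, the distribution and all fixed moments agree
with RMT, although the spectrum extends far beyond the semicircle. For
$\omega_c\le\ERMT$, the edge agrees with RMT as well.

Equation~\eqref{Eq::F} has the form of the Baik--Ben Arous--P\'ech\'e
transition of a random matrix with a low-rank perturbation \cite{BBP}. Here
the perturbation is generated by the dynamics. It consists of rare
magnetization profiles that relax slowly. To leading order, the strongest of
them has all spins up in the central half of the chain and all others down.

These findings clarify the relation between Refs.~\cite{Richter} and
\cite{Dymarsky}. The bound $L^{-3}$ is attained, but it concerns a vanishing
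fraction of the eigenvalues and does not constrain histograms or fixed
moments. Reference~\cite{Wang24} inferred from this bound that there must be a
hierarchy of scales. The theorem exhibits such a separation explicitly. It
also suggests why the separation is hard to see numerically. The ratio of
Eq.~\eqref{Eq::ERMT} to the slowest decay rate $4\pi^2/L^2$ in
Eq.~\eqref{Eq::Auto} is $32/(3\pi L)$, which is still about $0.2$ at $L=18$.

The theorem concerns the model \eqref{Eq::U}, and we have not proved it for
the Hamiltonians of Ref.~\cite{Richter}. In our model, transport is local but
scrambling is not. Since $N\to\infty$ is taken first, $\lambda_{\max}$ is the
edge of the limiting distribution, which is insensitive to $o(N)$ individual
eigenvalues. Finally, like Refs.~\cite{Richter,Dymarsky}, we test spectral
consequences of independent matrix elements, not independence itself.

Several questions remain. The step \eqref{Eq::Jensen} holds for any dynamics,
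so the lower bound on the tails carries over to every chain that satisfies
Eqs.~\eqref{Eq::Sigma} and \eqref{Eq::Cond}. We expect the upper bounds to
extend to local chaotic chains too, because their scrambling time $\sim L$ is
much shorter than our blocks, but this is a conjecture. It would also be
interesting to treat square energy windows, higher dimensions, and
observables that couple only nonlinearly to a conserved density.

\appendix

\section{The limit of a large ancilla}\label{App::N}

For independent Haar unitaries, the normalized trace of every nontrivial
reduced word in the $V_\eta^{\pm1}$ tends to zero almost surely as
$N\to\infty$ \cite{Voiculescu}. Normalized traces of polynomials in $U$,
$U^\dagger$, and $\Op$ thus converge to the traces $\av\cdot$ on the tree. In
particular, the eigenvalue distribution of each partial sum
$X_J=\sum_{|t|<J}\phi(t)\Op(t)$ converges to that of its counterpart on the
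tree.

Let $\nu_N$ be the measure on the circle that gives the weight $|\Op_{mn}|^2$,
divided by the Hilbert-space dimension, to the frequency $E_m-E_n$. Its
Fourier coefficients converge to $\av{\Op(t)\Op}$. These are summable, so
$\nu_N$ converges weakly to a measure $\nu$ with bounded density. The squared
normalized Hilbert--Schmidt distance between $\Op^{\omega_c}$ and $X_J$ is
\begin{equation}
 \int\Big|1_{|\omega|<\omega_c}-\sum_{|t|<J}\phi(t)e^{i\omega t}\Big|^2
 \nu_N(d\omega)\ .
\end{equation}
It vanishes if first $N\to\infty$ and then $J\to\infty$. By the
Hoffman--Wielandt inequality and Lemma~\ref{Lem::NF}, the eigenvalue
distribution of $\Op^{\omega_c}$ converges to the distribution of $X$, together
with its second moment. This also shows that
\begin{equation}\label{Eq::SigSum}
 \sigma^2=\nu([-\omega_c,\omega_c])=\sum_t\phi(t)\av{\Op(t)\Op}
 =\av{\Op z_0}\ .
\end{equation}

\section{Estimates for the exclusion process}\label{App::SEP}

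All estimates below also hold for $\tilde K$, with the two layers
interchanged. For a linear function $g=\sum_yg_yS^z_y$, we write
$[g]=\max_y|g_{y+1}-g_y|$. A common shift of the $g_y$ has no effect, since
$S^z=0$.

\subsection{Linear functions}

The operator $K_i$ replaces the coefficients of a linear function by their
averages over the bonds of layer $i$. We count the idle sites $1$ and $L$ as
bonds $0$ and $L$ of the second layer. In terms of the bond index, each
further layer is one step of a simple random walk on $\{0,\dots,L\}$ with
reflecting ends. This walk has eigenfunctions $\cos qb$ and eigenvalues
$\cos q$, where $q\in(\pi/L)\mathbb Z$.

Let $b_1(y)$ and $b_2(y)$ be the odd and the even element of $\{y-1,y\}$, and
let $b_*=b_2(L/2)$. For $k\ge1$, the coefficients of $K^k\Op$ with zero sum are
\begin{equation}\label{Eq::Kernel}
 \frac2L\sum_{0<q<\pi/2}\cos^{2k-1}\!q\ \cos[qb_1(y)]\cos(qb_*)\ .
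\end{equation}
The two bonds at the central site are $L/2-1$ and $L/2$, and
$\av{S^z_yS^z_{y'}}=(L\delta_{yy'}-1)/[4(L-1)]$. This gives
Eq.~\eqref{Eq::Auto}. Next, define
\begin{align}
 \Phi_q&=\sum_{k\ge1}\phi(k)\cos^{2k}q
 =\frac1\pi\arctan\frac{\cos^2q\,\sin\omega_c}{1-\cos^2q\,\cos\omega_c}
 \nonumber\\
 &\asymp\cos^2q\,\min(1,\omega_c/q^2)\ .\label{Eq::Phi}
\end{align}
By Eq.~\eqref{Eq::SigSum}, $\sigma^2=\omega_c/(4\pi)+\sum_q\Phi_q/(L-1)$, where
$q$ runs over the multiples of $2\pi/L$ in $(0,\pi/2)$. For $\eps\le1$, we have
$\Phi_q=(\omega_c/\pi)\cot^2q\,[1+O(\eps)]$. Together with
$\sum_q\cot^2q=L^2/24+O(L)$, this proves Eq.~\eqref{Eq::Sigma}.

To obtain Eq.~\eqref{Eq::Cond}, write $z_0=\sum_y\beta_yS^z_y$ with
$\sum_y\beta_y=0$. Equation~\eqref{Eq::SigSum} gives
$\beta_{L/2}\asymp\sigma^2\asymp\omega_c\ell$. With $d=|y-L/2|+1$,
Eqs.~\eqref{Eq::Kernel} and \eqref{Eq::Phi} yield
\begin{align}
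 |\beta_y-\beta_{L/2}|
 &\le\omega_c+\frac CL\sum_q\min(1,\omega_c/q^2)\sqrt{qd}\nonumber\\
 &\le C\omega_c\sqrt{\ell d}\ .
\end{align}
For $\ell\ge C$, it follows that $\beta_y\ge c\,\omega_c\ell$ on a central
interval $I$ with $|I|\asymp\ell$ and $|I|\le L/2$. Given $M$, a spin has mean
$M/|I|$ inside $I$ and mean $-M/(L-|I|)$ outside. Thus Eq.~\eqref{Eq::Cond}
holds, with $\alpha$ equal to $L/(L-|I|)$ times the mean of $\beta_y$ over $I$.

\subsection{Integrated response}

The function $h=\sum_{k\ge0}K^k\Op$ solves $h=\Op+K_1K_2h$. Let $H(b)$ be the
zero-sum coefficient of $K_2h$ on even bonds and of $K_1K_2h$ on odd bonds.
The second difference of $H$ vanishes at odd $b$ and equals
$2/L-\delta_{b,b_*}$ at even $0<b<L$, and $H(1)-H(0)=1/L$. Therefore
$H(b+1)-H(b)=b/L-1_{b\ge b_*}+O(1/L)$. It follows that $[h]\le C$ and
\begin{equation}
 h=\sum_y\Big[\frac{\min(y,L-y)^2}{2L}+O(1)\Big]S^z_y\ .
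\end{equation}
The leading term is largest when the up spins fill the central half of the
chain, which gives
\begin{equation}\label{Eq::hmax}
 \max_\eta h=\|h\|=L^2/64+O(L)\ .
\end{equation}

Equation~\eqref{Eq::Kernel} implies $[K^k\Op]\le(C/k)e^{-ck/L^2}$ for $k\ge1$.
The filter obeys $|\phi(t)|\le Cu_t$ and
$|\phi(t\pm k)-\phi(t)|\le C\omega_ck(1+\omega_ck)u_t$. Summing over $k$, we
find for $\eps\le1$ that
\begin{gather}
 [h_t-\phi(t)h]\le C\eps u_t\ ,\qquad[h_t]+[z_t]\le Cu_t\ ,\label{Eq::ht}\\
 \|z_t\|\le CL^2u_t\ ,\qquad\av{z_t^2}\le CL^3u_t^2\ .\label{Eq::z}
\end{gather}

\subsection{Relaxation of nonlinear functions}

Suppose that a function $g$ changes by at most $\rho$ under the exchange of any
two spins. Then
\begin{equation}\label{Eq::Mix}
 \|K^kg-\av g\|\le C\rho L\,2^{-k/L^2}\ .
\end{equation}
We prove this by path coupling \cite{Bubley}. Take two configurations that
differ by one exchange, and evolve them with the same coin flips until both
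discrepancies enter the same gate. There we use opposite flips, after which the
configurations agree. The discrepancies keep their order until then, so they
meet before the left one reaches bond $L$. The reflected walk needs on average
at most $L^2$ layers to get there. By Markov's inequality, they meet with
probability at least $1/2$ in every stretch of $L^2$ periods. Any two
configurations are connected by at most $L/2$ exchanges, and
Eq.~\eqref{Eq::Mix} follows.

Consider the one-step variance $\Gamma g=K(g^2)-(Kg)^2$ of a linear function.
It equals $K_1\Gamma_2g+\Gamma_1K_2g$, where
\begin{equation}
 \Gamma_ig=\frac14\sum_{b\in\text{layer }i}(g_{b+1}-g_b)^2\,
 \big(\tfrac12-2S^z_bS^z_{b+1}\big)\ .
\end{equation}
Each of the $O(L)$ terms of $\Gamma g$ is at most $C[g]^2$ and involves at most
four adjacent spins. Hence $\Gamma g\le CL[g]^2$, and Eq.~\eqref{Eq::Mix}
applies to $\Gamma g$ with $\rho=C[g]^2$. Furthermore,
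$\av{\Gamma h}=\av{h^2-(h-\Op)^2}=\Lambda$. With Eq.~\eqref{Eq::ht}, we obtain
\begin{equation}\label{Eq::Gam}
 \|K^k\Gamma h_t-\Lambda\phi(t)^2\|\le CLu_t^2\big(\eps+2^{-k/L^2}\big)\ .
\end{equation}

\section{Proof of Lemma~\ref{Lem::Est}}\label{App::Lemma}

Let $v\in j$, $s=jn$, and $u=u_s$. Within this layer, $u_t\asymp u$. We treat
the case in which the parent edge of $v$ has level $s$, and call its label
$\eta$. If it has level $s+n$, the same arguments apply to the time-reversed
process.

{\it Part (a).} By Eq.~\eqref{Eq::Class}, $\|\xi_v\|^2$ is the variance, given
$\eta_s=\eta$, of the classical counterpart of $Z_j$. Since
$h_t=\phi(t)\Op+Kh_{t+1}$, this counterpart is
\begin{equation}\label{Eq::Mart}
 Z_j^{\rm cl}=z_s(\eta_s)
 +\sum_{t=s+1}^{s+n}\big[h_t(\eta_t)-Kh_t(\eta_{t-1})\big]\ .
\end{equation}
The sum is a martingale, so $\|\xi_v\|^2=\sum_tK^{t-s-1}\Gamma h_t(\eta)$. Put
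$\sigma_j^2=\Lambda\sum_{t=s+1}^{s+n}\phi(t)^2$. Equation~\eqref{Eq::Gam} gives
\begin{equation}
 \big|\|\xi_v\|^2-\sigma_j^2\big|\le C\delta a_j^2
\end{equation}
for every $v\in j$. In the time-reversed case, the range of $t$ is shifted by
one, which costs only $Ca_j^2/n$.

From $\sum_t\phi(t)^2=\omega_c/\pi$ and Eq.~\eqref{Eq::Sigma}, we have
$\sum_j\sigma_j^2=\sigma^2[1+O(\eps)]$. This proves the second claim. For the
first, note that $\sum_{v\in j}\pr{\psi_v}=1-\sum_{v\in j}\Pi_v$. Up to an error
of norm $C\delta\sigma^2$, Eq.~\eqref{Eq::AA} thus reads
$AA^\dagger=\sigma^2-\sum_j\sigma_j^2\sum_{v\in j}\Pi_v$. The $\Pi_v$ are
mutually orthogonal, so the last term has norm at most
$\max_j\sigma_j^2\le C\delta\sigma^2$.

{\it Part (b).} Let $Y$ belong to the algebra generated by all $g'(t')$ with
$t'\le t$, and let $e$ have level $t$. Then $Y^\dagger\psi_e$ lies in the span
of $\psi_e$ and of vectors on the tail side of $e$, while $g(t+1)\psi_e$ lies in
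the span of vectors on the head side. Equation~\eqref{Eq::Fact} gives
$\av{Yg(t+1)}=\av{Y\,(Kg)(t)}$. In other words, the trace-preserving
conditional expectation onto this algebra maps $g(t+1)$ to $(Kg)(t)$.

We now follow Tropp's argument for matrix martingales \cite{Tropp}, using two
standard facts \cite{Ohya}. First, for Hermitian $Y$ and positive invertible
$Q$, $\ln\av{e^{Y+\ln Q}}$ is the supremum over densities $\varrho$ of
$\av{\varrho Y}-S(\varrho\|Q)$. Second, the relative entropy $S$ does not
increase when a conditional expectation is applied to both arguments. With
$Q=e^{g(t+1)}$, they yield
\begin{equation}
 \av{e^{Y+g(t+1)}}\le\av{e^{Y+(\ln Ke^g)(t)}}\ .
\end{equation}
Iterating backward in time, we obtain
$\av{e^{\mu Z_j}}\le\Ex\,e^{\mu Z_j^{\rm cl}}$.

Resolved gate by gate, the martingale in Eq.~\eqref{Eq::Mart} has at most $nL$
increments, each bounded by $Cu$. By the Azuma--Hoeffding bound, it contributes
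at most a factor $e^{C\mu^2nLu^2}$, for any $\eta_s$. The coefficients of $z_s$
lie in a range of width $CLu$. By Hoeffding's bound for sampling without
replacement \cite{Hoeffding}, $z_s$ contributes at most $e^{C\mu^2L^3u^2}$.
Since $n\ge L^2$, the claim follows.

{\it Part (c).} We have $|\phi(t)|\le\phi(0)=\omega_c/\pi$, and the forward and
backward versions of $h$ have the same leading term. By
Eqs.~\eqref{Eq::hmax} and \eqref{Eq::ht}, both $\max_\eta z_0$ and $z_{\max}$
therefore equal
\begin{equation}
 \frac{\omega_cL^2}{32\pi}\,[1+O(\eps+1/L)]\ .
\end{equation}
To the same accuracy, $\sigma^2=\omega_cL/(24\pi)$. The squared ratio of the
two quantities is $3\omega_cL^3/(128\pi)=\theta^2$.

Next, apply Lemma~\ref{Lem::NF} with block length one to $Z_v$, rooted at the
parent edge of $v$. This gives $Z_v=A_1+A_1^\dagger+B_1$. All one-step variances
are at most $CLu^2$, so $\|A_1\|\le Ca_j$. At a single vertex, in the basis of
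its incoming edges,
\begin{equation}
 Z_{t,t+1}=z_t+m_t\ ,\qquad m_t=w^\dagger h_{t+1}w-Kh_{t+1}\ .
\end{equation}
Each gate conserves the sum of its two spins, and thus changes a linear function
$g$ by an operator of norm at most $[g]$. Consequently $\|m_t\|\le CLu\le Ca_j$.
It follows that $\|Z_v\|\le z_{\max}+Ca_j$, which gives the bound on $\|B\|$.

{\it Part (d).} The vectors $B\xi_v=\Pi_vZ_v\xi_v$ are mutually orthogonal. As
in Eq.~\eqref{Eq::AA},
\begin{equation}\label{Eq::BA}
 \|BA^\dagger\|^2\le\sum_j\max_{v\in j}\|Z_v\xi_v\|^2\ .
\end{equation}
In the decomposition of part (c), $\xi_v=A_1^\dagger\psi_v$, so that
$\|Z_v\xi_v\|\le Ca_j^2+\|B_1A_1^\dagger\psi_v\|$. Only vertices on directed
paths from the parent edge of $v$ contribute to $A_1^\dagger\psi_v$. Their
contributions are orthogonal and carry the classical path probabilities. Thus
\begin{equation}
 \|B_1A_1^\dagger\psi_v\|^2\le\sum_{t=s}^{s+n-1}
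 \Ex_\eta\big\|(z_t+m_t)m_t\ket{\eta_t}\big\|^2\ ,
\end{equation}
where $\Ex_\eta$ is conditioned on $\eta_s=\eta$.

The vector $m_t\ket{\eta_t}$ has squared norm $\Gamma h_{t+1}(\eta_t)\le CLu^2$.
It is supported on configurations that are reached from $\eta_t$ by four layers
of exchanges, and on these $z_t$ differs from $z_t(\eta_t)$ by at most $CLu$.
The $t$th term is therefore at most
$CLu^2[\Ex_\eta z_t(\eta_t)^2+L^2u^2]$.

Equation~\eqref{Eq::Mix} applies to $z_t^2$ with $\rho=CL^3u^2$. With
Eq.~\eqref{Eq::z}, it gives
\begin{equation}
 \Ex_\eta z_t(\eta_t)^2\le CL^3u^2+CL^4u^2\,2^{-(t-s)/L^2}\ .
\end{equation}
We sum over $t$ and use $L^3u^2\le C\eps\sigma^2$ and
$L^4u^2\le C\theta^2\sigma^2$. The result is
\begin{equation}
 \|B_1A_1^\dagger\psi_v\|^2\le Ca_j^2\sigma^2\big(\eps+\theta^2L^2/n\big)\ .
\end{equation}
Hence $\|Z_v\xi_v\|^2\le C\delta(1+\theta^2)\sigma^2a_j^2$. Inserting this into
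Eq.~\eqref{Eq::BA} and using Eq.~\eqref{Eq::aj} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ETH} J. M. Deutsch, Phys. Rev. A {\bf 43}, 2046 (1991);
M. Srednicki, J. Phys. A {\bf 32}, 1163 (1999); L. D'Alessio, Y. Kafri,
A. Polkovnikov, and M. Rigol, Adv. Phys. {\bf 65}, 239 (2016).

\bibitem{fullETH} L. Foini and J. Kurchan, Phys. Rev. E {\bf 99}, 042139
(2019); S. Pappalardi, L. Foini, and J. Kurchan, Phys. Rev. Lett. {\bf 129},
170603 (2022).

\bibitem{Richter} J. Richter, A. Dymarsky, R. Steinigeweg, and J. Gemmer,
Phys. Rev. E {\bf 102}, 042127 (2020).

\bibitem{Dymarsky} A. Dymarsky, Phys. Rev. Lett. {\bf 128}, 190601 (2022).

\bibitem{Wang22} J. Wang, M. H. Lamann, J. Richter, R. Steinigeweg,
A. Dymarsky, and J. Gemmer, Phys. Rev. Lett. {\bf 128}, 180601 (2022).

\bibitem{Wang24} J. Wang, J. Richter, M. H. Lamann, R. Steinigeweg, J. Gemmer,
and A. Dymarsky, arXiv:2310.20264.

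\bibitem{Kempa} M. Kempa, M. Kraft, R. Steinigeweg, J. Gemmer, and J. Wang,
arXiv:2601.10211.

\bibitem{Mishra} S. Mishra, arXiv:2612.46023.

\bibitem{Iniguez} F. Iniguez and M. Srednicki, arXiv:2305.15702.

\bibitem{Belin} A. Belin, Y. Fu, and F. La Rocca, arXiv:2609.22422.

\bibitem{Windows} S. Pappalardi, L. Foini, and J. Kurchan, Quantum {\bf 8},
1227 (2024).

\bibitem{Wang26} J. Wang, R. Mishra, T.-H. Yang, L. V. Delacr\'etaz, and
S. Pappalardi, Phys. Rev. Lett. {\bf 136}, 130402 (2026).

\bibitem{Roy} D. Roy and T. Prosen, Phys. Rev. E {\bf 102}, 060202(R) (2020).

\bibitem{Friedman} A. J. Friedman, A. Chan, A. De Luca, and J. T. Chalker,
Phys. Rev. Lett. {\bf 123}, 210603 (2019).

\bibitem{Fritzsch} F. Fritzsch and P. W. Claeys, arXiv:2506.11197.

\bibitem{Molchanov} S. A. Molchanov, L. A. Pastur, and A. M. Khorunzhii,
Theor. Math. Phys. {\bf 90}, 108 (1992).

\bibitem{Gordin} M. I. Gordin, Soviet Math. Dokl. {\bf 10}, 1174 (1969).

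\bibitem{Rosenthal} D. Voiculescu, Int. Math. Res. Not. {\bf 1998}, 41;
M. Junge, arXiv:math/0410235, Sec.~7; M. Junge, J. Parcet, and Q. Xu,
Ann. Probab. {\bf 35}, 1374 (2007).

\bibitem{Austern} M. Austern, arXiv:2005.10923.

\bibitem{BBP} J. Baik, G. Ben Arous, and S. P\'ech\'e, Ann. Probab. {\bf 33},
1643 (2005); S. P\'ech\'e, Probab. Theory Relat. Fields {\bf 134}, 127 (2006).

\bibitem{Voiculescu} D. Voiculescu, Invent. Math. {\bf 104}, 201 (1991);
F. Hiai and D. Petz, {\it The Semicircle Law, Free Random Variables and
Entropy} (AMS, Providence, 2000).

\bibitem{Bubley} R. Bubley and M. Dyer, in {\it Proceedings of the 38th Annual
Symposium on Foundations of Computer Science} (IEEE, 1997), p.~223.

\bibitem{Tropp} J. A. Tropp, Electron. Commun. Probab. {\bf 16}, 262 (2011).

\bibitem{Ohya} M. Ohya and D. Petz, {\it Quantum Entropy and Its Use}
(Springer, Berlin, 1993).

\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).

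\end{thebibliography}
\end{document}
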